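\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Ya}{Y^{\mathrm{aff}}}

\begin{document}

\title{Affine hulls of smooth acyclic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the codimensions in which a smooth contractible complex variety can fall short of being affine. If a smooth $\Q$-acyclic variety of dimension $n$ is open in an affine variety, then every irreducible component of its complement has codimension at most $n/2$, and every codimension between $2$ and $n/2$ occurs. In particular, Winkelmann's non-affine contractible fourfold has no three-dimensional counterpart with finitely generated ring of functions. We further show that all proper closed subvarieties of a smooth $\Q$-acyclic threefold are affine, and that the threefold itself is affine if its ring of functions is Noetherian or if it carries a nontrivial $\Gm$-action.
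\end{abstract}

\maketitle

\section*{Introduction}

In dimension two, the topology of a smooth complex algebraic variety can force it to be affine. By a theorem of Fujita \cite{Fu82}, this happens for every smooth surface which is $\Q$-acyclic, that is, has the rational cohomology of a point. A version for $\A^1$-contractible surfaces over arbitrary fields was given recently by Dubouloz, Madhavan Vijayalakshmi and {\O}stv{\ae}r \cite{DMO26}.

The theorem fails from dimension four on, as Winkelmann \cite{Wi90} discovered. His example is the open subset
\[
Y_2=\{x_1y_1+x_2y_2=z(z+1)\}\setminus\{x_1=x_2=z+1=0\}
\]
of a smooth quadric in $\A^5$. It is the quotient of $\A^5$ by a free action of the additive group, hence is contractible. It is not affine, since the plane removed from the quadric has codimension two. Asok and Doran \cite{AD07} constructed large families of such varieties, and Asok, Doran and Fasel \cite{ADF17} found for every $c\geq2$ an example of dimension $2c$ in which the missing subset has codimension $c$. We refer to \cite{AO19} for a survey.

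These works leave open whether the same phenomenon occurs in dimension three and, more generally, how small the missing subset can be. We use the following terminology.

\begin{defn*}
An \emph{affine model} of a normal quasi-affine variety $Y$ is a normal affine variety $X$ containing $Y$ as an open subset. Its \emph{boundary} is $X\setminus Y$. The \emph{affine hull} of $Y$ is the scheme $\Ya=\Spec\cO(Y)$.
\end{defn*}

The affine hull is itself an affine model exactly when $\cO(Y)$ is finitely generated, as is the case for $Y_2$. Its boundary then has codimension at least two.

Our first result, Theorem \ref{thm:boundary} together with Corollary \ref{cor:geography}, determines the possible codimensions completely. \emph{For $c\geq2$, some smooth contractible variety of dimension $n$ has an affine model with a boundary component of codimension $c$ if and only if $n\geq2c$.} Nothing is assumed about the singularities of the model or about the other components of the boundary. So the examples of Winkelmann and of Asok--Doran--Fasel have the least possible dimensions. Moreover, removing a nonempty finite union of curves and points from an affine threefold never produces a smooth contractible variety.

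We then turn to an arbitrary smooth $\Q$-acyclic threefold $Y$. It is quasi-affine, but its ring of functions need not a priori be finitely generated. We prove the following.

\begin{itemize}
\item[-] Every closed subvariety of $Y$ other than $Y$ is affine (Theorem \ref{thm:surfaces}). Consequently, morphisms from normal varieties to $Y$ extend across closed subsets of codimension at least two.
\item[-] The set $\Ya\setminus Y$ consists of closed points, and these are precisely the points of $\Ya$ whose local rings are not Noetherian. Hence $Y$ is affine if and only if $\cO(Y)$ is Noetherian (Theorem \ref{thm:hull}).
\item[-] If $Y$ admits a nontrivial $\Gm$-action, then $Y$ is affine (Theorem \ref{thm:Gm}).
\end{itemize}

All three statements fail for Winkelmann's fourfold. They do not amount to an unconditional extension of Fujita's theorem to dimension three: we have not been able to exclude a $\Q$-acyclic threefold whose ring of functions is non-Noetherian (see Question \ref{q:last}).

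Section 1 gathers the background on affine models and intersection complexes. The bound on codimensions is established in Section 2, and Section 3 deals with threefolds.

\section{Preliminaries}

\begin{notation}
A \emph{variety} is an integral separated scheme of finite type over $\C$. Unless other coefficients are shown, $H^*$ and $H^*_c$ denote the cohomology and the compactly supported cohomology of the space of complex points with coefficients in $\Q$. For $f\in\cO(Y)$, we let $Y_f=\{f\neq0\}$.
\end{notation}

\subsection{Affine models}

We begin with a well-known observation.

\begin{lem}\label{lem:qaff}
Let $Y$ be a smooth variety with $H^1(Y)=H^2(Y)=0$. Then the units of $\cO(Y)$ are constant, every divisor on $Y$ has a nonzero multiple which is principal, and every nonempty affine open subset of $Y$ has the form $Y_f$. In particular, $Y$ is quasi-affine.
\end{lem}

\begin{proof}
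Let $\Yb$ be a smooth completion of $Y$ such that $D=\Yb\setminus Y$ is a divisor. A nonconstant unit $u$ has a zero or a pole along a component of $D$, so $du/u$ has a nonzero residue and defines a nonzero class in $H^1(Y,\C)$. This proves the first assertion.

The group $H^1(\Yb)$ injects into $H^1(Y)=0$, so $\operatorname{Pic}(\Yb)$ injects into $H^2(\Yb,\mathbb{Z})$. Since $H^2(Y)=0$, the components of $D$ span $H^2(\Yb)$. Therefore $\operatorname{Pic}(Y)$ is a torsion group. The complement of a nonempty affine open subset of $Y$ is empty or of pure codimension one, so it is the zero set of a regular function. Thus $Y$ is covered by affine open subsets of the form $Y_f$, which means that it is quasi-affine.
\end{proof}

Let $Y$ be a normal quasi-affine variety and let $X$ be an affine model of $Y$. If $f\in\cO(X)$ vanishes on the boundary, then $\cO(X)_f=\cO(Y)_f$, and so $B_f=\cO(Y)_f$ for every ring $B$ between $\cO(X)$ and $\cO(Y)$. It follows that the inverse image of $Y$ under $\Ya\to X$ is $Y$. It also follows, by normalizing finitely generated subalgebras, that $\cO(Y)$ is the filtered union of the coordinate rings of the affine models of $Y$.

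\begin{notation}\label{not:F}
We denote by $F(X)$ the complement of the largest open subset of $X$ over which the inclusion $Y\hookrightarrow X$ is an affine morphism.
\end{notation}

The set $F(X)$ is a closed subset of the boundary, and it is empty if and only if $Y$ is affine. If $X_f$ is disjoint from $F(X)$, then $Y_f$ is affine, hence equal to $\Spec\cO(Y)_f$. Therefore $\Ya\to X$ maps $\Ya\setminus Y$ into $F(X)$.

We need two known results relating affineness to codimension. A convenient reference for both is \cite{Br02}.

\begin{thm}[Nagata \cite{Na56}]\label{thm:Nagata}
Let $A$ be a normal domain of dimension at most two which is essentially of finite type over $\C$. Then the complement in $\Spec A$ of a closed subset of pure codimension one is affine.
\end{thm}

\begin{thm}[Koh \cite{Ko88}]\label{thm:Koh}
Let $A$ be a finitely generated $\C$-algebra, let $I\subset A$ be an ideal and let $h\geq0$. Suppose that for every finitely generated $A$-algebra $B$, the minimal primes of $IB$ have height at most $h$. Then the same holds for every Noetherian $A$-algebra $B$.
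\end{thm}

\subsection{Recollection on intersection complexes}

Let $X$ be a normal variety of dimension $n$. We denote by $\cI$ its intersection complex with rational coefficients, shifted so that it restricts to the constant sheaf $\Q$ in degree zero on the smooth locus. We write $\cH^q$ for its cohomology sheaves. The following properties can be found in \cite{BBD82} and \cite{Sa90}.

\begin{itemize}
\item[(IC1)] One has $\cH^q=0$ for $q<0$, and $\cH^0=\Q_X$.
\item[(IC2)] If $X$ is affine, then $H^k_c(X,\cI)=0$ for $k<n$.
\item[(IC3)] For every locally closed subset $T\subset X$, the group $H^k_c(T,\cI)$ carries a mixed Hodge structure of weights at most $k$. The long exact sequence attached to an open subset of $T$ and its complement respects these structures.
\item[(IC4)] If moreover $T$ is smooth and the $\cH^q$ are locally constant on $T$, then
\[
E_2^{p,q}=H^p_c(T,\cH^q)\Longrightarrow H^{p+q}_c(T,\cI)
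\]
is a spectral sequence of mixed Hodge structures, and $E_2^{p,q}$ has weights at most $p+q$.
\end{itemize}

Here (IC2) is Artin's vanishing theorem for the perverse sheaf $\cI[n]$. Properties (IC3) and (IC4) hold because $\cI$ is pure of weight zero, and because inverse images and direct images with compact supports do not increase weights.

\section{Boundaries of affine models}

\subsection{Components of large codimension}

When an affine model is smooth, each boundary component has a linking sphere, which is a natural source of homology in $Y$. On a singular model we use instead the top cohomology of the component with coefficients in $\cI$. The weight argument below is of the same kind as the one behind the lifting of algebraic cycles to intersection homology \cite{BBFGK95}.

\begin{thm}\label{thm:boundary}
Let $X$ be an affine variety of dimension $n$, let $Y\subset X$ be a nonempty smooth open subset and let $c>n/2$. Then the number of irreducible components of $X\setminus Y$ of codimension $c$ is at most $\dim H^{2c-1}(Y)$.
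\end{thm}

\begin{proof}
Normalizing $X$ does not change $Y$ and does not decrease the number of components in question. So we may assume that $X$ is normal. Let $T=X\setminus Y$ and $d=n-c$, so that $2d<n$, and let $T_1,\ldots,T_s$ be the irreducible components of $T$ of dimension $d$. Choose a dense open subset $T^0$ of $T_1\cup\cdots\cup T_s$ which is smooth, which meets no other component of $T$, and on which all the $\cH^q$ are locally constant. Then $T^0$ is open in $T$ and has $s$ connected components.

Consider the spectral sequence (IC4) for $T^0$. By (IC1), the term $E_2^{2d,0}=H^{2d}_c(T^0)\simeq\Q(-d)^s$ is pure of weight $2d$, and no differential leaves it. The differentials arriving at it come from subquotients of $E_2^{2d-r,r-1}$, $r\geq2$. These have weights at most $2d-1$, so the differentials vanish. Hence $H^{2d}_c(T^0,\cI)$ contains a sub-Hodge structure $V$ of dimension $s$ which is pure of weight $2d$.

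In the exact sequence
\[
H^{2d-1}_c(T\setminus T^0,\cI)\longrightarrow H^{2d}_c(T^0,\cI)\longrightarrow H^{2d}_c(T,\cI),
\]
the first term has weights at most $2d-1$ by (IC3). So $V$ injects into $H^{2d}_c(T,\cI)$.

Finally, since $Y$ is smooth, there is an exact sequence
\[
H^{2d}_c(X,\cI)\longrightarrow H^{2d}_c(T,\cI)\longrightarrow H^{2d+1}_c(Y).
\]
Its first term vanishes by (IC2), because $2d<n$. Thus $\dim H^{2d+1}_c(Y)\geq s$. By Poincar\'e duality, $H^{2d+1}_c(Y)$ is dual to $H^{2c-1}(Y)$.
\end{proof}

\subsection{Examples and sharpness}

\begin{example}\label{ex:quadrics}
For $c\geq2$, let $Q_{2c}\subset\A^{2c+1}$ be the smooth quadric $\{\sum_{i=1}^c x_iy_i=z(z+1)\}$ and let
\[
Y_c=Q_{2c}\setminus\{x_1=\cdots=x_c=z+1=0\}.
\]
By \cite{ADF17}, $Y_c$ is $\A^1$-contractible, hence contractible. For $n\geq2c$, the variety $Q_{2c}\times\A^{n-2c}$ is an affine model of $Y_c\times\A^{n-2c}$ whose boundary is irreducible of codimension $c$.
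\end{example}

\begin{cor}\label{cor:geography}
For integers $n$ and $c\geq2$, the following are equivalent:
\begin{itemize}
\item[a)] some smooth contractible variety of dimension $n$ has an affine model with a boundary component of codimension $c$;
\item[b)] some smooth $\Q$-acyclic variety of dimension $n$ has such a model;
\item[c)] $n\geq2c$.
\end{itemize}
\end{cor}

\begin{proof}
Clearly a) implies b). Theorem \ref{thm:boundary} shows that b) implies c), and Example \ref{ex:quadrics} shows that c) implies a).
\end{proof}

\section{Acyclic threefolds}

Throughout this section, $Y$ is a smooth $\Q$-acyclic variety of dimension three. It is quasi-affine by Lemma \ref{lem:qaff}. By Theorem \ref{thm:boundary}, the boundary of each of its affine models is empty or of pure codimension one. This does not suffice to conclude that $Y$ is affine, because the boundary need not be the support of a Cartier divisor. It does give the following.

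\begin{lem}\label{lem:finite}
For every affine model $X$ of $Y$, the set $F(X)$ is finite.
\end{lem}

\begin{proof}
Let $x$ be a non-closed point of the scheme $X$, so that $\dim\cO_{X,x}\leq2$. The complement of $Y\times_X\Spec\cO_{X,x}$ in $\Spec\cO_{X,x}$ is empty or of pure codimension one. So $Y\times_X\Spec\cO_{X,x}$ is affine by Theorem \ref{thm:Nagata}. By \cite[8.10.5]{EGA4}, the morphism $Y\hookrightarrow X$ is then affine over a neighborhood of $x$. Hence the closed set $F(X)$ contains only closed points.
\end{proof}

\subsection{Closed subvarieties}

\begin{thm}\label{thm:surfaces}
Every closed subvariety $S\subsetneq Y$ is affine.
\end{thm}

The idea is that a non-affine surface in $Y$ has an end which fills in to a point. Acyclicity converts this end into a divisor supported at infinity, and the Hodge index theorem, which also drives Fujita's argument, shows that no such divisor exists.

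\begin{proof}
Quasi-affine varieties of dimension at most one are affine, so we may assume that $S$ is a surface. Fix an affine model $X$ of $Y$ and a closed embedding $X\subset\A^N$. Let $\nu:S'\to X$ be the normalization of the closure of $S$ in $X$. Then $\nu^{-1}(Y)$ is the normalization of $S$. If $S'\setminus\nu^{-1}(Y)$ has no isolated point, then $\nu^{-1}(Y)$ is affine by Theorem \ref{thm:Nagata}, and so is its finite image $S$ by Chevalley's theorem. We suppose that there is an isolated point $o$ and derive a contradiction.

Choose a smooth projective completion $\Yb$ of $Y$ such that $D=\Yb\setminus Y=\sum D_i$ is a simple normal crossing divisor and the immersion $Y\subset\A^N$ extends to a morphism $\varphi:\Yb\to\PP^N$. Then $\varphi^{-1}(Y)=Y$. The pull-back $H$ of the hyperplane at infinity is an effective divisor supported on $D$, and $H^3>0$. By Poincar\'e duality, $H^k(\Yb,D)=H^k_c(Y)=0$ for $k\leq5$. Hence $D$ is connected and the restriction $H^2(\Yb)\to H^2(D)$ is surjective. Since $H^2(Y)=0$, the classes of the $D_i$ span $H^2(\Yb)$.

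Let $\iota:\Sigma\to\Yb$ be a projective desingularization of the closure of $S$, and let $B=\iota^{-1}(D)$. The restriction of $\varphi\circ\iota$ over $\A^N$ factors through a proper birational morphism onto $S'$. Let $B_0$ be its fiber over $o$. By the choice of $o$, the set $B_0$ is a nonempty open and closed subset of the curve $B$. For a $\Q$-divisor $G$ supported on $D$, we denote by $G_0$ the part of $\iota^*G$ supported on $B_0$. We have
\begin{equation}\label{eq:zero}
H_0=0\qquad\text{and}\qquad\iota_*D_0\neq0.
\end{equation}
The first relation holds because $B_0$ lies over a point of $\A^N$. For the second, $D_0$ is a nonzero divisor on a curve which is contracted to a point, so that $\iota_*D_0\cdot D=D_0\cdot\iota^*D=D_0^2<0$.

\smallskip
\noindent\emph{Step 1. There is a $\Q$-divisor $E=\sum e_iD_i$ such that}
\begin{equation}\label{eq:E}
E\cdot G\cdot\xi=G_0\cdot\iota^*\xi
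\end{equation}
\emph{for every $\Q$-divisor $G$ supported on $D$ and every $\xi\in H^2(\Yb)$.}

Choose disjoint open neighborhoods $O_0$ of $B_0$ and $O_1$ of $B\setminus B_0$ in the complex manifold $\Sigma$. The set $W=\Yb\setminus\iota(\Sigma\setminus(O_0\cup O_1))$ is an open neighborhood of $D$. The set $W_0=O_0\cap\iota^{-1}(W)$ is open and closed in $\iota^{-1}(W)$, so $\iota:W_0\to W$ is proper. Let $\alpha\in H^2(W)$ be the Poincar\'e dual of the Borel--Moore class $\iota_*[W_0]$. Its restriction to $D$ extends to a class in $H^2(\Yb)$, which we represent by a $\Q$-divisor $E=\sum e_iD_i$. Each $D_i$ is a compact submanifold of $W$, so the projection formula gives
\[
E\cdot D_i\cdot\xi=\int_{D_i}\alpha\cup\xi=(\iota^*D_i)|_{W_0}\cdot\iota^*\xi .
\]
Since $W_0\cap B=B_0$, this is \eqref{eq:E} for $G=D_i$. The general case follows by linearity.

\smallskip
\noindent\emph{Step 2. If $e_i\neq0$, then $\varphi(D_i)$ is a point.}

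Let $M\subset\Yb$ be the inverse image of a general hyperplane. By Bertini's theorems, it is a smooth connected surface which contains no component of any $D_i\cap D_j$, $i\neq j$. By \eqref{eq:zero} and \eqref{eq:E}, we have $E\cdot H\cdot\xi=0$ for all $\xi$. Taking $\xi=H$ and $\xi=E$ gives
\[
E|_M\cdot H|_M=(E|_M)^2=0 .
\]
Since $(H|_M)^2>0$, the Hodge index theorem shows that the class of $E|_M$ in $H^2(M)$ is zero.

On the other hand, $M\setminus D$ is a general hyperplane section of the smooth quasi-projective threefold $Y\subset\PP^N$. So $H^1(M\setminus D)\simeq H^1(Y)=0$ by the Lefschetz theorem for quasi-projective varieties \cite[Part II, \S1.2]{GM88}. The exact sequence
\[
H^1(M\setminus D)\longrightarrow H^2_{M\cap D}(M)\longrightarrow H^2(M)
\]
then shows that the classes of the irreducible components of $M\cap D$ are linearly independent in $H^2(M)$. Hence $e_i=0$ whenever $D_i$ meets $M$, which is the case whenever $\dim\varphi(D_i)>0$.

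\smallskip
\noindent\emph{Step 3. The contradiction.}

Let $A\subset\Yb$ be a general very ample divisor. By \eqref{eq:E} and \eqref{eq:zero},
\begin{equation}\label{eq:pos}
E\cdot D_i\cdot A\geq0\quad\text{for all }i,\qquad\text{and}\qquad E\cdot D\cdot A>0 .
\end{equation}
Write $E=E^+-E^-$, where $E^+$ and $E^-$ are effective and have no common component.

Suppose that $E^+\neq0$. By Step 2, the nonzero effective divisor $E^+|_A$ is orthogonal to $H|_A$, and $(H|_A)^2>0$. So $(E^+)^2\cdot A<0$ by the Hodge index theorem on $A$. Then
\[
E\cdot E^+\cdot A=(E^+)^2\cdot A-E^-\cdot E^+\cdot A<0,
\]
which contradicts \eqref{eq:pos}. Thus $E=-E^-$, and $E^-\neq0$ by the second inequality in \eqref{eq:pos}.

Since $H$ is supported on $D$ and $H^3>0$, some component of $D$ is not mapped to a point by $\varphi$. By Step 2, it does not occur in $E^-$. As $D$ is connected, there is therefore a component $D_j$ which does not occur in $E^-$ but meets its support. For this component, $E\cdot D_j\cdot A=-E^-\cdot D_j\cdot A<0$. This contradicts \eqref{eq:pos} again.
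\end{proof}

\begin{cor}\label{cor:height}
Let $X$ be an affine model of $Y$ and let $I\subset\cO(X)$ be the ideal of its boundary. Then for every Noetherian $\cO(X)$-algebra $B$, the minimal primes of $IB$ have height at most one.

In particular, if $Z$ is a normal variety and $Z_1\subset Z$ is a closed subset of codimension at least two, then every morphism $Z\setminus Z_1\to Y$ extends to $Z$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:Koh}, we may assume that $B$ is finitely generated. Dividing by a suitable minimal prime, we may also assume that it is a domain. So let $\psi:Z\to X$ be a morphism of affine varieties, and suppose that $\psi^{-1}(X\setminus Y)$ has an irreducible component of codimension at least two. Let $z$ be a closed point lying on this component and on no other. Cutting $Z$ by $\dim Z-2$ general hypersurfaces through $z$ and normalizing a component, we obtain a normal surface $Z'\to Z$ and a point $z'$ over $z$ which is isolated in the inverse image of $X\setminus Y$.

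After shrinking $Z'$, the induced morphism $\psi':Z'\to X$ maps $Z'\setminus\{z'\}$ into $Y$. The closure $S$ in $Y$ of its image has dimension at most two, so $S$ is affine by Theorem \ref{thm:surfaces}. Since $Z'$ is normal, the morphism $Z'\setminus\{z'\}\to S$ extends to $Z'$. The extension coincides with $\psi'$ because $X$ is separated. Thus $\psi'(z')\in Y$, a contradiction.

For the last assertion, the given morphism extends to a morphism $\psi:Z\to X$, as $X$ is affine. The set $\psi^{-1}(X\setminus Y)$ is contained in $Z_1$, and its components have codimension at most one by the first part. So it is empty.
\end{proof}

\subsection{The affine hull}

\begin{thm}\label{thm:hull}
Every point of $\Ya\setminus Y$ is a closed point with residue field $\C$, and its local ring is not Noetherian. Consequently, the following are equivalent:
\begin{itemize}
\item[a)] $Y$ is affine;
\item[b)] $\cO(Y)$ is a finitely generated $\C$-algebra;
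\item[c)] $\cO(Y)$ is Noetherian;
\item[d)] all the local rings of $\cO(Y)$ are Noetherian.
\end{itemize}
\end{thm}

\begin{proof}
Let $R=\cO(Y)$ and let $\mathfrak{p}\in\Ya\setminus Y$. For every affine model $X$, the image of $\mathfrak{p}$ in $X$ lies in $F(X)$, hence is a closed point by Lemma \ref{lem:finite}. So $\cO(X)/(\mathfrak{p}\cap\cO(X))=\C$. Since $R$ is the union of the rings $\cO(X)$, we get $R/\mathfrak{p}=\C$.

Next, $R$ is the intersection of the discrete valuation rings $\cO_{Y,y}$, where $y$ runs through the points of codimension one of $Y$, and a nonzero element of $R$ is invertible in all but finitely many of them. So $R$ is a Krull domain, and each of its primes of height one is one of these points $y$ (see \cite[Theorems 12.1 and 12.3]{Ma86}). It follows that $\mathfrak{p}$ has height at least two.

Now fix an affine model $X$, and let $I$ be the ideal of its boundary. The closed subset of $\Ya$ defined by $IR$ is $\Ya\setminus Y$, which consists of maximal ideals. Hence $\mathfrak{p}R_{\mathfrak{p}}$ is a minimal prime of $IR_{\mathfrak{p}}$ of height at least two. By Corollary \ref{cor:height}, the ring $R_{\mathfrak{p}}$ is not Noetherian.

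This shows that d) implies a). The implications a)$\Rightarrow$b)$\Rightarrow$c)$\Rightarrow$d) are clear.
\end{proof}

\subsection{Threefolds with a $\Gm$-action}

In the presence of a torus action, no finiteness hypothesis is needed.

\begin{thm}\label{thm:Gm}
If $Y$ admits a nontrivial $\Gm$-action, then $Y$ is affine.
\end{thm}

\begin{proof}
The fixed locus $Y^{\Gm}$ is smooth. It is also the fixed locus of the circle $S^1\subset\C^*$, so it is $\Q$-acyclic \cite[Chapter III, \S10]{Bre72}, and in particular nonempty and connected. Let $n_+$, $n_0$ and $n_-$ be the numbers of positive, zero and negative weights on the tangent space at a fixed point. Replacing the action by its inverse if necessary, we may assume that $n_-\leq n_+$. Then $n_-\leq1$.

Let $S$ be the set of points $y\in Y$ such that $\lim_{\lambda\to0}\lambda\cdot y$ exists in $Y$. By \cite{BB73}, it is a smooth locally closed subvariety, and the limit map $S\to Y^{\Gm}$ is a locally trivial $\A^{n_+}$-bundle.

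Suppose first that $n_-=0$. Then $S$ is open in $Y$ and $\Q$-acyclic. It is affine, because $Y^{\Gm}$ is affine by Theorem \ref{thm:surfaces}. By Lemma \ref{lem:qaff} applied to $Y$, we have $S=Y_f$ for some $f$. By the same lemma applied to $S$, the unit $f|_S$ is constant. So $Y=S$ is affine.

Suppose now that $n_-=1$. Then $S$ is a surface and $n_0\leq1$, so $Y^{\Gm}$ is a point or an affine line. Since $\Gm$ acts rationally on $\cO(Y)$, every finite subset of $\cO(Y)$ lies in the ring of an affine model to which the action extends. Let $X$ be any such model. A nonconstant morphism from $\A^1$ to an affine variety is finite, so $Y^{\Gm}$ is closed in $X$. The set $X^+$ of points of $X$ which have a limit as $\lambda\to0$ is closed, and the limit map $X^+\to X^{\Gm}$ is a morphism. Since $Y$ is open and invariant, the inverse image of $Y^{\Gm}$ under this map is $S$. Hence $S$ is closed in $X$.

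By Lemma \ref{lem:qaff}, $S$ is the zero set in $Y$ of a function $f\in\cO(Y)$. This function is semi-invariant, because its divisor is invariant and the units of $\cO(Y)$ are constant. We claim that its weight is not zero. Since $n_->0$, there is a non-fixed point $y\in Y$ such that $\lim_{\lambda\to\infty}\lambda\cdot y$ exists in $Y^{\Gm}\subset S$. If $f$ were invariant, it would vanish at $y$, so $y$ would belong to $S$. The closure of the orbit of $y$ would then be a complete curve in the quasi-affine variety $Y$, which is absurd.

Choose the model $X$ so that $f\in\cO(X)$. Having nonzero weight, $f$ vanishes on $X^{\Gm}$. The set $F(X)$ is invariant, and finite by Lemma \ref{lem:finite}, so it is contained in $X^{\Gm}$. Thus $X_f$ is disjoint from $F(X)$, and $Y_f$ is affine. But $Y_f=Y\cap(X\setminus S)$. The inclusion $Y\hookrightarrow X$ is therefore an affine morphism over the whole open set $X\setminus S$, which means that $F(X)\subset S\subset Y$. Since $F(X)$ is contained in the boundary, it is empty, and $Y$ is affine.
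\end{proof}

\subsection{Examples}

The first example shows that the results of this section are special to dimension three.

\begin{example}
In Winkelmann's fourfold $Y_2$, the closed surface $\{y_1=y_2=z+1=0\}$ is isomorphic to $\A^2\setminus\{0\}$, so it is not affine. The ring $\cO(Y_2)=\cO(Q_4)$ is finitely generated, and $\Gm$ acts nontrivially on $Y_2$ by $\lambda\cdot(x_i,y_i,z)=(\lambda x_i,\lambda^{-1}y_i,z)$. So Theorems \ref{thm:surfaces}, \ref{thm:hull} and \ref{thm:Gm} all fail in dimension four.
\end{example}

The second one, a construction that goes back to Neeman \cite{Ne88}, shows that the conclusion of Theorem \ref{thm:surfaces} does not by itself imply affineness.

\begin{example}
Let $\Sigma$ be Serre's surface \cite[Chapter VI, \S3]{Ha70}. It is smooth, quasi-projective and biholomorphic to $\C^*\times\C^*$, and all its regular functions are constant. The complement $Y'$ of the zero section in an ample line bundle on $\Sigma$ is a smooth quasi-affine threefold. It is not affine, since otherwise its quotient $\Sigma$ by $\Gm$ would be affine too.

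However, $Y'$ is Stein. By the Hartogs extension theorem, the normalization of a closed surface in $Y'$ cannot have an isolated boundary point in an affine model. So every closed surface in $Y'$ is affine, by Theorem \ref{thm:Nagata}. The threefold $Y'$ is not acyclic: it has the homotopy type of a circle bundle over a $2$-torus.
\end{example}

By Theorem \ref{thm:hull}, the unconditional extension of Fujita's theorem to threefolds is equivalent to a positive answer to the following question, which we leave open.

\begin{question}\label{q:last}
Is the ring of regular functions on a smooth $\Q$-acyclic threefold always Noetherian?
\end{question}

\begin{thebibliography}{99}

\bibitem{AD07} A. Asok and B. Doran, \emph{On unipotent quotients and some $\A^1$-contractible smooth schemes}, Int. Math. Res. Pap. (2007), Art. ID rpm005.

\bibitem{ADF17} A. Asok, B. Doran and J. Fasel, \emph{Smooth models of motivic spheres and the clutching construction}, Int. Math. Res. Not. (2017), no. 6, 1890--1925.

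\bibitem{AO19} A. Asok and P. A. {\O}stv{\ae}r, \emph{$\A^1$-homotopy theory and contractible varieties: a survey}, arXiv:1903.07851.

\bibitem{BBFGK95} G. Barthel, J.-P. Brasselet, K.-H. Fieseler, O. Gabber and L. Kaup, \emph{Rel\`evement de cycles alg\'ebriques et homomorphismes associ\'es en homologie d'intersection}, Ann. of Math. 141 (1995), 147--179.

\bibitem{BBD82} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BB73} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem{Bre72} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Br02} H. Brenner, \emph{On superheight conditions for the affineness of open subsets}, J. Algebra 247 (2002), 37--56.

\bibitem{DMO26} A. Dubouloz, K. K. Madhavan Vijayalakshmi and P. A. {\O}stv{\ae}r, \emph{Relative $\A^1$-contractibility of smooth schemes}, arXiv:2605.07638.

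\bibitem{Fu82} T. Fujita, \emph{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 503--566.

\bibitem{GM88} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{EGA4} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IHES 28 (1966).

\bibitem{Ha70} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem{Ko88} J. Koh, \emph{Super height of an ideal in a Noetherian ring}, J. Algebra 116 (1988), 1--6.

\bibitem{Ma86} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Na56} M. Nagata, \emph{A treatise on the 14-th problem of Hilbert}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 30 (1956), 57--70.

\bibitem{Ne88} A. Neeman, \emph{Steins, affines and Hilbert's fourteenth problem}, Ann. of Math. 127 (1988), 229--244.

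\bibitem{Sa90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem{Wi90} J. Winkelmann, \emph{On free holomorphic $\C$-actions on $\C^n$ and homogeneous Stein manifolds}, Math. Ann. 286 (1990), 593--612.

\end{thebibliography}

\end{document}
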